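\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\disc}{\operatorname{disc}}

\title{Equations D2 and the scarcity of Ap\'ery-like sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zagier conjectured that only a few nondegenerate Ap\'ery-like recursions have an integral solution. We show that at most $O((\log X)^9)$ inequivalent nondegenerate equations of type D2 with integer parameters bounded by $X$ have an integral solution satisfying the Lucas congruences. These congruences hold in the known cases, and they follow from the integrality of the natural parameter $q$. No modularity or geometric origin is assumed. We also prove that only finitely many such equations have good reduction outside a given finite set of primes, and we transfer the bound to Ap\'ery-like equations of order~3.
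\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's numbers for $\zeta(2)$ are produced by the recursion
\begin{equation}\label{zag}
(n+1)^2u_{n+1}=(An^2+An+\lambda)u_n-Bn^2u_{n-1},\qquad u_0=1,
\end{equation}
with $(A,B,\lambda)=(11,-1,3)$. They are integers, although every step involves a division by a square. Zagier \cite{Zag} searched for other triples with this property. In the nondegenerate case $B(A^2-4B)\ne0$ he found, up to the rescalings $(cA,c^2B,c\lambda)$ with $c\in\C^\times$, only the following ones.

\begin{center}
\begin{tabular}{c|ccccccc}
$A$&7&9&10&11&12&17&0\\
$B$&$-8$&27&9&$-1$&32&72&$-16$\\
$\lambda$&2&3&3&3&4&6&0
\end{tabular}
\end{center}

\noindent
All seven are modular, and he conjectured that the list is complete. Even its finiteness is an open question \cite[\S2]{MS}. Golyshev and Vlasenko \cite{GV} recognized \eqref{zag} as the recursion of a determinantal differential equation of order~2, or D2. They obtained the list again from a multiplicativity property, which they derived from an assumption of modularity.

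Here we ask what can be deduced from the arithmetic of the sequence alone. Besides being integral, Zagier's sequences satisfy the Lucas congruences
\begin{equation}\label{lucas}
u_{pn+r}\equiv u_nu_r \pmod p,\qquad 0\le r<p,
\end{equation}
see \cite{MS}. Our main result, Theorem~\ref{main}, says that \emph{the nondegenerate D2 equations with integer parameters bounded by $X$ whose solution is integral and satisfies \eqref{lucas} fall into $O((\log X)^9)$ equivalence classes}. In particular this bounds the number of such triples $(A,B,\lambda)$ up to rescaling. One can replace \eqref{lucas} by the congruences $u_{pn}\equiv u_n \pmod p$, or by the integrality of the natural parameter $q$, which is one of the usual axioms for Calabi--Yau operators. We also prove that the number of classes is finite once the bad primes are fixed (Corollary~\ref{rigid}). We know of no earlier bound of either kind. These results fall short of Zagier's conjecture in two respects: we assume \eqref{lucas} in addition to integrality, and our bound still grows with $X$.

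The idea is that the equations satisfying \eqref{lucas} at one good prime $p$ lie on at most $2p^3$ analytic arcs over $\Z_p$. We count rational points on these arcs by the determinant method of Bombieri--Pila and Heath-Brown \cite{BP,HB}. Rescaling can make the conditions at any finite set of primes empty, so $p$ has to grow with $X$. For this reason, and because we want a logarithmic bound, the general counting theorems of \cite{CCL,BK} are not sufficient. We need to control uniformly in $p$ both the number of arcs and their intersections with algebraic curves.

The local problem goes back to Dwork. Beukers \cite{Beu} studied it for the recursion \eqref{zag}, and Bouw and Wewers \cite{BW} related his description modulo $p$ to Mochizuki's theory of indigenous bundles \cite{Moc}. The construction in Section~\ref{sec:frob} and Lemma~\ref{smooth} are explicit special cases of that theory, and the arcs in the ordinary residue discs are essentially Mochizuki's canonical families. We include proofs in the form that we need. The new ingredients are the treatment of the non-ordinary discs and the passage to a global bound.

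Sections~\ref{sec:D2} and~\ref{sec:modp} collect elementary properties of D2. In Sections~\ref{sec:frob} and~\ref{sec:curve} we construct the Frobenius pull-back and use it to study the parameters modulo $p$. The arcs are found in Section~\ref{sec:local} and the counting is done in Section~\ref{sec:count}. The last section treats equations of order~3.

\section{Equations D2 and the Lucas property}\label{sec:D2}

According to \cite[\S3]{GV}, a D2 operator has the form
\[
\cL=\frac{d}{dz}\,F(z)\,\frac{d}{dz}+z-\beta,\qquad F=z^3+\alpha_2z^2+\alpha_1z+\alpha_0 .
\]
We refer to it as the equation $(F,\beta)$. It is \emph{nondegenerate} over a ring if $\disc F$ is a unit of that ring. Its spectral curve is the elliptic curve $w^2=F(z)$. We have
\begin{equation}\label{action}
\cL z^k=(k+1)^2z^{k+1}+\bigl(\alpha_2k(k+1)-\beta\bigr)z^k+\alpha_1k^2z^{k-1}+\alpha_0k(k-1)z^{k-2}.
\end{equation}
Put $t=1/z$. The analytic solution at $z=\infty$ is $y=t\phi_0(t)$, where $\phi_0=\sum u_nt^n$, $u_0=1$ and
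\begin{equation}\label{rec}
n^2u_n=\bigl(\beta-\alpha_2n(n-1)\bigr)u_{n-1}-\alpha_1(n-1)^2u_{n-2}-\alpha_0(n-1)(n-2)u_{n-3}.
\end{equation}
For $F=z(z^2-Az+B)$ and $\beta=\lambda$ this is \eqref{zag}. The natural parameter $q=t+O(t^2)$ is the exponential of the ratio of the logarithmic and analytic solutions. By the Wronskian formula,
\begin{equation}\label{dq}
\frac{dq}{q}=-\frac{dz}{Fy^2}.
\end{equation}

The substitution $z\mapsto cz+\varepsilon$ takes $(F,\beta)$ to $\bigl(c^{-3}F(cz+\varepsilon),(\beta-\varepsilon)/c\bigr)$ and $y$ to $c\,y(cz+\varepsilon)$. Two equations are \emph{equivalent} if they are related by such a substitution over $\C$. A class contains at most three triples $(A,B,\lambda)$ up to rescaling, one for each root of $F$.

\begin{definition}
An equation D2 over $\Z_p$ has the Lucas property at $p$ if all $u_n$ belong to $\Z_p$ and satisfy \eqref{lucas}.
\end{definition}

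For integral $u_n$, the congruences \eqref{lucas} say precisely that $y^{1-p}$ is a polynomial in $z$ modulo $p$. Hence the Lucas property is preserved by substitutions with $c\in\Z_p^\times$ and $\varepsilon\in\Z_p$. From now on $p\ge5$.

\section{D2 modulo $p$}\label{sec:modp}

Put
\[
\Delta=p^2u_p,\qquad h(t)=\sum_{n<p}u_nt^n,\qquad H(z)=z^{p-1}h(1/z).
\]
These are polynomials in the parameters with $p$-integral coefficients. By \eqref{action} and \eqref{rec} we have $\cL H\equiv-\Delta \pmod p$. Modulo $p$ the operator $\cL$ preserves the space $V$ of polynomials of degree less than $p$. Computing in the basis $1,z,\dots,z^{p-2},H$, we see that its determinant is a constant multiple of $\Delta$. Comparison of the coefficients of $\beta^p$ gives
\begin{equation}\label{det}
\Delta\equiv\det(-\cL\,|\,V)\pmod p .
\end{equation}
Thus $\Delta \bmod p$ is monic of degree $p$ in $\beta$ and invariant under shifts of $z$. It vanishes whenever $u_p$ is integral.

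\begin{lemma}\label{simple}
For a nondegenerate equation with $\Delta=0$ over an $\F_p$-algebra, the polynomials $H$ and $FH'$ generate the unit ideal.
\end{lemma}

\begin{proof}
It suffices to work over an algebraically closed field. Let $z_0$ be a root of $H$ of multiplicity $m$, so $1\le m<p$. The equation $\cL H=0$ gives $m^2=0$ in the field if $F(z_0)=0$, and $m(m-1)=0$ otherwise. Hence $F(z_0)\neq0$ and $m=1$.
\end{proof}

\begin{lemma}\label{criteria}
Consider a nondegenerate equation over $\Z_p$ with $\phi_0\in\Z_p[[t]]$. Then
\begin{equation}\label{digits}
u_{pn+r}\equiv u_{pn}u_r\pmod p,\qquad 0\le r<p.
\end{equation}
The equation has the Lucas property if $u_{pn}\equiv u_n \pmod p$ for all $n$, and also if $q\in\Z_p[[t]]$.
\end{lemma}

\begin{proof}
Modulo $p$, the relations \eqref{rec} with indices $pn+1,\dots,pn+p-1$ involve no term before $u_{pn}$, and their coefficients do not depend on $n$. This proves \eqref{digits} and the first criterion.

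Now work modulo $p$ and let $\mathcal C$ be the Cartier operator. The form $dz/(FH^2)$ has simple poles at the roots of $F$. At the roots of $H$ it has double poles without residue, because $FH''+F'H'$ vanishes there. At infinity it equals $z^{-2p-1}(1+O(1/z))\,dz$. It follows that $\mathcal C\bigl(dz/(FH^2)\bigr)=dz/F$. By \eqref{digits} we have $y=Hy_*^p$ with $y_*=\sum u_{pn}z^{-n-1}$. Therefore
\[
\mathcal C\Bigl(\frac{dz}{Fy^2}\Bigr)=\frac{dz}{Fy_*^2}.
\]
If $q$ is integral, then $\mathcal C$ fixes $dq/q$, and \eqref{dq} gives $y_*=y$.
\end{proof}

\section{The Frobenius pull-back of a D2 equation}\label{sec:frob}

In this section $S$ is $\Z_p$, a power series ring over $\Z_p$, or the ring of Witt vectors $W(\overline{\F}_p)$. A bar denotes reduction modulo $p$. All cubics are monic with unit discriminant.

By a \emph{slice} we mean one of the families $F=z^3+\alpha z+c$ or $F=z^3+cz+\alpha$, where $c$ is a fixed unit and $\alpha$ varies. A cubic whose reduction lies in a slice is brought into the slice by a unique affine substitution congruent to the identity modulo $p$.

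Let $D$ consist of $\infty$ and the roots of $F$. We cover the $p$-adic formal projective line by the charts $U_0=\{z\ne\infty\}$ and $U_\infty=\{z\bar F(z)\ne0\}\cup\{\infty\}$. The ring of functions on $U_0$ is the ring $S\langle z\rangle$ of restricted power series. In terms of $Y=(y,Fy')^{T}$ our equation reads
\[
dY=\begin{pmatrix}0&1/F\\ \beta-z&0\end{pmatrix}Y\,dz .
\]
Declaring $zY_1$ and $z^{-1}Y_2$ to be the coordinates on $U_\infty$, we get a connection $E(F,\beta)$ on $\cO(-1)\oplus\cO(1)$. It has logarithmic poles along $D$, with residues of zero trace and determinant. The subbundle $\Fil=\{Y_1=0\}$ is $\cO(1)$, and the Kodaira--Spencer map
\begin{equation}\label{KS}
T_{\PP^1}(-D)\longrightarrow \mathcal Hom(\Fil,E/\Fil),\qquad v\mapsto\nabla_v,
\end{equation}
is an isomorphism. Both sides are isomorphic to $\cO(-2)$.

\begin{lemma}\label{normal}
Let $E$ be a rank~2 connection over $S$ or $S/p^n$, logarithmic along $D$, with residues of zero trace and determinant. Suppose that it has a subbundle $\Fil\cong\cO(1)$ with quotient $\cO(-1)$ for which \eqref{KS} is an isomorphism. Then $E\cong E(F,\beta)$ for a unique $\beta$, and the isomorphism is unique up to a constant factor.
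\end{lemma}

\begin{proof}
The bundle splits because $H^1(\cO(2))=0$. The trace of the connection matrix has no poles, so it vanishes. Hence the matrix is $\left(\begin{smallmatrix}a&\kappa\\ b&-a\end{smallmatrix}\right)dz/F$, where $\deg a\le2$, $\deg b\le4$ and $\kappa$ is a constant unit. Taking $aY_1+\kappa Y_2$ as the second coordinate, we make $a=0$ and $\kappa=1$. This fixes the coordinates up to a common constant. The condition on the finite residues now gives $b=(b_1z+b_0)F$, and the condition at infinity gives $b_1=-1$.
\end{proof}

We now describe Mochizuki's renormalized Frobenius pull-back \cite[Ch.~III, \S2]{Moc}. Let $(G,\gamma)$ be an equation over $S$ with $G(z^p)\equiv F(z)^p \pmod p$. Call $\psi\in S\langle z\rangle$ \emph{admissible} if $\psi\equiv z^p\pmod p$ and $F^p$ divides $G(\psi)$. By Hensel's lemma in $S[z]/(F^p)$, an admissible $\psi$ exists and is unique modulo $pF^p$. We pull back $E(G,\gamma)$ by $\psi$ and multiply the second coordinate by $p$. The result is
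\begin{equation}\label{pull}
dZ=\begin{pmatrix}0&\dfrac{d\psi}{p\,G(\psi)}\\[2mm] p(\gamma-\psi)\,d\psi&0\end{pmatrix}Z .
\end{equation}
The upper right entry is integral and has logarithmic poles on $U_0$. Indeed, $G(\psi)=F^pu$ with $u\equiv1 \pmod p$, so the product of this entry with $G'(\psi)$ is $dF/F+du/(pu)$, while $G$ and $G'$ generate the unit ideal. On $U_\infty$ we use \eqref{pull} with $z^p$ in place of $\psi$, and with the coordinates $z^pZ_1$, $z^{-p}Z_2$.

To glue the two pieces, define matrices $M_n$ by $d^nY/dz^n=M_nY$ for the solutions of $E(G,\gamma)$. The entries of $G^nM_n$ are polynomials. For two lifts $\psi_1,\psi_2$ of $z^p$ on $U_0\cap U_\infty$ put
\[
T(\psi_1,\psi_2)=J\Bigl(\sum_{n\ge0}\frac{(\psi_1-\psi_2)^n}{n!}M_n(\psi_2)\Bigr)J^{-1},\qquad J=\begin{pmatrix}1&0\\0&p\end{pmatrix}.
\]
This matrix is integral and invertible. By Taylor's formula it carries the system \eqref{pull} for $\psi_2$ to the system for $\psi_1$, and it satisfies the cocycle relation. Gluing by $Z_\infty=T(z^p,\psi)Z_0$, we obtain a logarithmic connection $\Phi_F$ whose residues have zero trace and determinant. It does not depend on the admissible $\psi$, since $T(\psi_1,\psi_2)$ is regular on $U_0$ when both lifts are admissible.

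Modulo $p$ the two connection matrices are strictly upper triangular, and the gluing matrix is upper unipotent. Their upper right entries are, respectively,
\begin{equation}\label{modp}
\frac{d\psi}{pF^p},\qquad \frac{z^{p-1}dz}{F^p},\qquad \frac{z^p-\psi}{pF^p}.
\end{equation}
So the reduction $\bar\Phi$ depends only on $\bar F$ and on $G \bmod p^2$. Similarly,
\begin{equation}\label{depend}
\Phi_F \bmod p^2\ \text{ does not depend on $\gamma$, and depends on $G$ only modulo $p^3$.}
\end{equation}
Indeed, $G\bmod p^3$ determines a choice of $\psi \bmod p^3$, and $d\psi$ is divisible by $p$. The terms of $T$ with $n\ge3$ vanish modulo $p^2$ because $p\ge5$. Finally, $\gamma$ occurs only in the lower left entry of $M_1$ and on the diagonal of $M_2$.

\begin{definition}
Let $(\bar F,\bar\beta)$ be an equation over $\bar S$ with $\Delta=0$. The cubic $G$ is adapted to it if there is an isomorphism $\bar\Phi\cong E(\bar F,\bar\beta)$ taking the section $Z=(1,0)^T$ to $(H,\bar FH')^T$.
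\end{definition}

\begin{lemma}\label{adapted}
An adapted cubic exists. If $\bar F$ lies in a slice with $c\in\Z_p^\times$, then it can be chosen in the same slice.
\end{lemma}

\begin{proof}
We first work over $\bar S$ and write $F$ for $\bar F$. The section $s=(H,FH')^T$ is horizontal. By Lemma~\ref{simple}, $s$ vanishes nowhere on $U_0$, and $z^{-p}s$ vanishes nowhere on $U_\infty$. Complete them to frames $(s,s_0)$ and $(z^{-p}s,z^ps_\infty)$ of determinant~1, and write $s_0=s_\infty+\theta s$. In the frame $(s,s_i)$ the connection matrix is strictly upper triangular with some entry $\eta_i$, and $\eta_\infty=\eta_0+d\theta$. The form $\eta_0$ is logarithmic on $U_0$. The form $z^{2p}\eta_\infty$ is logarithmic on $U_\infty$, and its residue is a unit since the residue of $E$ at infinity vanishes nowhere. After multiplying $s_0$ and $s_\infty$ by a common constant we have $F^p\eta_\infty=z^{p-1}(1+O(1/z))\,dz$.

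We may add $\rho s$ to $s_\infty$ for any function $\rho=O(z^{-2p})$ on $U_\infty$. This subtracts $\rho$ from $\theta$ and $d\rho$ from $\eta_\infty$. Let $r=O(1/z)$ be the difference between $F^p\theta$ and its polynomial part. Then $F^p\eta_\infty-dr=F^p\eta_0+d(F^p\theta-r)$ is a polynomial form. It therefore equals $z^{p-1}dz+dr_1$ for a polynomial $r_1$ of degree less than $p$. Taking $\rho=(r+r_1)/F^p$, we arrange that
\[
\eta_\infty=\frac{z^{p-1}dz}{F^p},\qquad \theta=\frac{w}{F^p},\qquad w\in\bar S[z].
\]

Now lift $F$ and $w$ to $S$ and put $\psi=z^p-pw$. The three expressions \eqref{modp} are then $\eta_0,\eta_\infty,\theta$. It remains to find $G$ with $G(\psi)\equiv0 \pmod{p^2,F^p}$, because Hensel's lemma then makes $\psi$ admissible without changing it modulo $p^2$.

Take any cubic $G_0$ with $G_0(z^p)\equiv F^p \pmod p$ and write $G_0(\psi)=F^p+pR$. Modulo $p$, the form $d\psi/p=F^p\eta_0$ is divisible by $F^{p-1}$. Differentiating, we get $R'\equiv0\pmod{p,F^{p-1}}$. The algebra $\bar S[z]/(F)$ is \'etale, so $1,z^p,z^{2p}$ is a basis of it. We can therefore write
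\[
R\equiv\sum_{j<p}R_j(z^p)F^j \pmod{p,F^p},\qquad \deg R_j\le2 .
\]
The condition on $R'$ forces $R_j\equiv0$ for $j>0$. Hence $G=G_0-pR_0$ is as required.

Finally, we are still free to add $c_0+c_1z^p$ to $w$, by taking $\rho=-(c_0+c_1z^p)/F^p$. Modulo $p^2$, this composes $\psi$ with an arbitrary affine substitution congruent to the identity. So $G$ can be moved into the slice.
\end{proof}

\begin{proposition}\label{frob}
Fix a slice. Let $(\bar F,\bar\beta)$ be an equation in it over $\bar S$ with $\Delta=0$, let $G$ be adapted to this equation, and let $\gamma\in S$. Then there is a unique lift $(F,\beta)$ in the slice such that $\Phi_F\cong E(F,\beta)$. It is compatible with base change and has the following properties.
\begin{itemize}
\item[(i)] Modulo $p^2$ it does not depend on $\gamma$, and depends on $G$ only modulo $p^3$.
\item[(ii)] Its coefficient $u_p$ belongs to $S$, and $u_p\equiv\gamma\pmod p$.
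\item[(iii)] If its solution $\phi_0$ is integral, then so is the solution $\tilde\phi_0$ of $(G,\gamma)$, and $\phi_0(t)\equiv h(t)\tilde\phi_0(t^p)\pmod p$.
\end{itemize}
\end{proposition}

\begin{proof}
We show by induction that there is exactly one $F\bmod p^n$ in the slice for which $\Fil\subset\bar\Phi$ lifts to $\Phi_F\bmod p^n$. The lifted subbundle is unique because $H^0(\cO(-2))=0$. Suppose that it exists modulo $p^n$. Lifting it on each chart, we obtain an obstruction to lifting it modulo $p^{n+1}$. By \eqref{KS} the obstruction lies in
\begin{equation}\label{H1}
H^1\bigl(T_{\PP^1}(-D)\bigr)=\bar S[z]\big/\bigl(\bar F\bar S[z]+\bar S+\bar Sz\bigr),
\end{equation}
where a polynomial $v$ stands for the vector field $v\,d/dz$.

Replace $F$ by $F_1\equiv F\pmod{p^n}$. By Hensel's lemma there is a substitution $\iota(z)=z+p^nv(z)$ such that $F_1$ divides $F\circ\iota$. Then $\psi\circ\iota$ is admissible for $F_1$. Thus $\Phi_{F_1}$ equals $\iota^*\Phi_F$ on $U_0$ and $\Phi_F$ on $U_\infty$. The gluing acquires the factor
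\[
T(\psi,\psi\circ\iota)\equiv1-p^nv\,\Omega\pmod{p^{n+1}},
\]
where $\Omega\,dz$ is the matrix in \eqref{pull}. So nothing changes modulo $p^n$. Modulo $p^{n+1}$, a generator $e$ of the lifted subbundle on $U_0$ is replaced on the overlap by $e+p^n\nabla_ve$. Up to sign, the obstruction changes by the class of $v$.

We have $(F_1-F)/p^n\equiv F'v\pmod{p,F}$. Hence \eqref{H1} is the module of first-order deformations of the cubic modulo affine substitutions, and the tangent direction of the slice is a basis of it. Exactly one $F_1\bmod p^{n+1}$ in the slice kills the obstruction. This completes the induction, and Lemma~\ref{normal} supplies $\beta$. Since $\Fil$ is the only subbundle of $\bar\Phi$ isomorphic to $\cO(1)$, no other $F$ is possible. Uniqueness implies compatibility with base change, and (i) follows from \eqref{depend}.

Near $t=0$ the isomorphism is given by a matrix $M\in GL_2(S[[t]])$. As $G$ is adapted, we can scale it so that $M_{11}\equiv h\pmod p$. The analytic solution of $E(G,\gamma)$ has coordinates $(\tilde\phi_0,\chi)$ on $U_\infty$, where $\chi=-t^3G(1/t)(\tilde\phi_0+t\tilde\phi_0')$. Hence
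\[
M\begin{pmatrix}\tilde\phi_0(t^p)\\ p\chi(t^p)\end{pmatrix}
=\kappa\begin{pmatrix}\phi_0\\ -t^3F(1/t)(\phi_0+t\phi_0')\end{pmatrix}
\]
with a constant $\kappa\equiv1\pmod p$. Since $\tilde\phi_0=1+\gamma t+\cdots$, the coefficient of $t^p$ in the first row gives (ii). If $\phi_0$ is integral, then multiplying by $M^{-1}$ shows that $\tilde\phi_0$ is integral, and the first row gives (iii).
\end{proof}

\section{The curve $\Delta=0$}\label{sec:curve}

In this section $\Delta$ is regarded as a polynomial over $\overline{\F}_p$.

\begin{lemma}\label{smooth}
On any slice, the gradient of $\Delta(\alpha,\beta)$ is nonzero at every nondegenerate point with $\Delta=0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{frob} over $W(\overline{\F}_p)$ with one adapted cubic and with $\gamma=0,1$. The two lifts are congruent modulo $p^2$, but their values of $p^2u_p$ are different modulo $p^3$.
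\end{proof}

Write $F=(z-e_1)(z-e_2)(z-e_3)$ with $e_1+e_2+e_3=0$. Then $\Delta$ is a form of degree $p$ on the plane $\PP^2$ with coordinates $(e_1:e_2:\beta)$. Away from the three lines $e_i=e_j$, this plane is \'etale locally isomorphic to a slice with coordinates $(\alpha,\beta)$. So the curve $\Delta=0$ is smooth there. It misses the point $(0:0:1)$, so none of the three lines is a component, and the curve is reduced.

The next lemma will prevent a curve of small degree from following one of our arcs too closely. For a parallel statement about Lam\'e curves over $\C$, see \cite[Theorem~1.2]{EGMP}.

\begin{lemma}\label{components}
Every irreducible component of the plane curve $\Delta=0$ has degree at least $(p-3)/4$.
\end{lemma}

\begin{proof}
Put $m=(p-1)/2$. Choose an index $i$ and shift the root $e_i$ to the origin, so that $\alpha_0=0$. The matrix in \eqref{det} becomes tridiagonal. Its diagonal entries are $d_k=\beta-\alpha_2k(k+1)$ for $0\le k<p$, and the two entries linking $k-1$ with $k$ have product $\alpha_1k^4$. These data are symmetric under $k\mapsto p-1-k$. Let $N_k$ be the leading principal minor of size $k$. Expansion along the middle row gives
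\begin{equation}\label{factor}
\Delta=N_m\cdot\bigl(d_mN_m-2\alpha_1m^4N_{m-1}\bigr),
\end{equation}
with factors of degrees $m$ and $m+1$.

On the two lines $e_i=e_j$ we have $\alpha_1=0$, and $\alpha_2\ne0$ except at $(0:0:1)$. The factors become $\prod_{k<m}d_k$ and $\prod_{k\le m}d_k$. Each has simple roots in $\beta$, because the residues $k(k+1)$ are distinct for $0\le k\le m$. Thus each factor defines a curve that is smooth along these two lines.

Let $Q$ be an irreducible factor of $\Delta$. For $i=1,2,3$ let $\Delta_i$ be the factor in \eqref{factor} that is divisible by $Q$. Suppose that another irreducible factor divides both $\Delta_i$ and $\Delta_j$, where $i\ne j$. The two components meet at a singular point of the curve, which lies on a line $e_k=e_l$. One of $i,j$ belongs to $\{k,l\}$, and this contradicts the smoothness just proved. Hence the forms $\Delta_i/Q$ are pairwise coprime. It follows that $3(m-\deg Q)\le p-\deg Q$, which is the assertion.
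\end{proof}

\section{Equations with the Lucas property over $\Z_p$}\label{sec:local}

Fix a slice with $c\in\Z_p^\times$ and a nondegenerate point $(\alpha_*,\beta_*)\in\Z_p^2$ with $\Delta\equiv0\pmod p$. Let $K$ be the set of points with the Lucas property in the residue disc $(\alpha_*,\beta_*)+p\Z_p^2$. The disc is \emph{ordinary} if $\partial\Delta/\partial\beta$ is a unit on it. An \emph{arc} is a set $\xi(p\Z_p)$ with $\xi\in\Z_p[[s]]^2$. In this section $|\cdot|$ is the $p$-adic absolute value.

\begin{theorem}\label{local}
The coordinate $\alpha$ is injective on $K$. Moreover, the following holds.
\begin{itemize}
\item[(i)] If the disc is ordinary, then $K$ lies on one arc $\xi$, and $\bar\xi$ is the parametrization of the curve $\bar\Delta=0$ by $\alpha-\alpha_*$.
\item[(ii)] Otherwise $K$ is covered by $p$ arcs, and any two of its points satisfy $|\alpha-\alpha'|\le|\beta-\beta'|/p$.
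\end{itemize}
\end{theorem}

To apply the theorem we make the following choices. The separable cubics $z^3+az+b$ over $\F_p$ form at most $p+4$ orbits under rescaling of $z$. At most three orbits have the same $j$-invariant of the spectral curve. Choose a representative of each orbit and a slice through it. A substitution over $\Z_p$ brings any nondegenerate equation over $\Z_p$ into one of these slices, with $\bar F$ equal to the representative. We call the result \emph{normalized}. Since $\Delta$ has degree $p$ in $\beta$, the normalized equations with the Lucas property lie on at most $(p+4)p^2\le2p^3$ arcs.

\begin{corollary}\label{rigid}
For a given $j$-invariant there are at most $9p$ normalized equations with the Lucas property at $p$. Consequently, for any integer $N\ge1$ and any prime $p\nmid 6N$, the nondegenerate D2 equations over $\Z[1/N]$ with the Lucas property at $p$ form finitely many equivalence classes.
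\end{corollary}

Indeed, $j$ leaves at most three slices and three values of $\alpha$ on each. For fixed $\alpha$, the theorem allows at most one $\beta$ in each class modulo $p$. The second statement follows from Shafarevich's theorem that there are only finitely many elliptic curves over $\mathbb Q$ with good reduction outside a given finite set of primes \cite[IX.6.1]{Sil}.

The proof of the theorem uses the following form of the contraction principle.

\begin{lemma}\label{contract}
Let $P_k,Q_k$, $k\ge0$, lie in the maximal ideal of $\Z_p[[s,\nu]]$, and suppose that their reductions do not depend on $\nu$. For each $s_0\in p\Z_p$ the system
\[
s_{k+1}=P_k(s_k,\nu_{k+1}),\qquad \nu_k=Q_k(s_{k+1},\nu_{k+1}),\qquad k\ge0,
\]
has exactly one solution in $p\Z_p$. There is a series $f\in\Z_p[[s]]$ such that $\nu_0=f(s_0)$.
\end{lemma}

\begin{proof}
Work in the maximal ideal of $\Z_p$ or of $\Z_p[[s]]$. Given $s_0$ and a sequence $(\nu_k)$, compute $(s_k)$ from the first equation and then a new sequence $(\nu_k)$ from the second. This operation takes sequences congruent modulo $p^n$ to sequences congruent modulo $p^{n+1}$, for all $n\ge0$. So it has a unique fixed point. The fixed point over $\Z_p[[s]]$ with $s_0=s$ specializes to those over $\Z_p$.
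\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
We may assume that $K$ is not empty. By Lemma~\ref{smooth}, a local parameter $\sigma$ on the curve $\bar\Delta=0$ is given by $\alpha-\alpha_*$ in the ordinary case and by $\beta-\beta_*$ otherwise. Let $(\bar\alpha(\sigma),\bar\beta(\sigma))$ be the corresponding parametrization over $\F_p[[\sigma]]$. Lemma~\ref{adapted} gives an adapted cubic in our slice, with coordinate $g(\sigma)\in\Z_p[[\sigma]]$. Apply Proposition~\ref{frob} over $\Z_p[[\sigma,\mu]]$ with $\gamma=\beta_*+\mu$. We get a family
\[
x(\sigma,\mu)=\bigl(\alpha(\sigma,\mu),\beta(\sigma,\mu)\bigr)
\]
lifting the parametrization, and
\begin{equation}\label{family}
g\equiv\bar\alpha(\sigma)^p,\quad u_p(x)\equiv\beta_*+\mu\pmod p,\qquad x(\sigma,\mu)\equiv x(\sigma,0)\pmod{p^2}.
\end{equation}

Every point of $K$ equals $x(\sigma,\mu)$ for unique $\sigma,\mu\in p\Z_p$. To see this, note that a point of the disc is determined by its values of the local parameter and of $\Delta=p^2u_p$. On the family, the local parameter and $u_p-\beta_*$ are congruent to $\sigma$ and $\mu$. They therefore define a bijection of $(p\Z_p)^2$. Finally, $u_p\equiv u_1\equiv\beta_*$ on $K$.

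If $x(\sigma,\mu)\in K$, then $\phi_0(t)\equiv h(t)\phi_0(t^p)$. By Proposition~\ref{frob}(iii), the equation with coordinates $(g(\sigma),\beta_*+\mu)$ has an integral solution congruent to $\phi_0$. So it belongs to $K$ as well. Iterating, we attach to each point $x(\sigma_0,\mu_0)\in K$ an infinite sequence in $(p\Z_p)^2$ with
\begin{equation}\label{orbit}
g(\sigma_k)=\alpha(\sigma_{k+1},\mu_{k+1}),\qquad \mu_k=\beta(\sigma_{k+1},\mu_{k+1})-\beta_* .
\end{equation}

\emph{The ordinary case.} Here $\alpha(\sigma,\mu)\equiv\alpha_*+\sigma$. The first equation in \eqref{orbit} can be solved as $\sigma_{k+1}=P(\sigma_k,\mu_{k+1})$ with $P\equiv\sigma^p\pmod p$. Lemma~\ref{contract} gives $\mu_0=f(\sigma_0)$. Thus $K$ lies on the arc $\xi(s)=x(s,f(s))$. Its first coordinate is congruent to $\alpha_*+s$ and hence injective.

\emph{The non-ordinary case.} Here $\bar\alpha'(0)=0$ and $\beta(\sigma,\mu)\equiv\beta_*+\sigma$. We put $\sigma=pv$ and $\mu=pw$, and solve \eqref{orbit} in the opposite direction. Modulo $p$ the series $g$ is a series in $\sigma^p$. Therefore
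\[
g_1(v)=\frac{g(pv)-g(0)}{p^2}
\]
lies in $\Z_p\langle v\rangle$ and is congruent to $\kappa v$ for some $\kappa\in\F_p$. If $\kappa$ were zero, then $g(p)\equiv g(0)\pmod{p^3}$, and Proposition~\ref{frob}(i) would give $x(p,0)\equiv x(0,0)\pmod{p^2}$. But $\beta(p,0)-\beta(0,0)\equiv p\pmod{p^2}$. So $\kappa\ne0$, and $g_1$ has a compositional inverse in $\Z_p\langle v\rangle$.

We also have
\begin{equation}\label{shape}
\alpha(pv,pw)\in\alpha(0,0)+p^2\Z_p\langle v,w\rangle,\qquad
\beta(pv,pw)\in\beta(0,0)+pv+p^2\Z_p\langle v,w\rangle .
\end{equation}
By \eqref{family}, both series are independent of $w$ modulo $p^3$. Since \eqref{orbit} has a solution, $\alpha(0,0)\equiv g(0)\pmod{p^2}$. Hence \eqref{orbit} is equivalent to
\begin{equation}\label{back}
(v_k,w_k)=\Gamma(v_{k+1},w_{k+1}),\qquad k\ge0,
\end{equation}
where $\Gamma=(\Gamma_1,\Gamma_2)\in\Z_p\langle v,w\rangle^2$ is given by
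\[
\Gamma_1=g_1^{-1}\Bigl(\frac{\alpha(pv,pw)-g(0)}{p^2}\Bigr),\qquad \Gamma_2=\frac{\beta(pv,pw)-\beta_*}{p}.
\]
The reduction $\bar\Gamma$ depends only on $v$.

We claim that a sequence \eqref{back} in $\Z_p^2$ is determined by $v_0$, and that for each $r\in\{0,\dots,p-1\}$ there is $f_r\in\Z_p[[s]]$ with $w_0=f_r(v_0-r)$ whenever $v_0\equiv r$. The finiteness of the residue field is essential here. Each $\bar v_k$ lies in the image of every iterate of $\bar\Gamma_1\colon\F_p\to\F_p$, and $\bar\Gamma_1$ permutes the intersection of these images. So the residues $(\bar v_k,\bar w_k)$ form a periodic sequence that depends only on $r$. There are two possibilities.

Suppose that $\bar\Gamma_1'(\bar v_k)\ne0$ for all $k$. Fix lifts of all the residues, and let $s_k,\nu_k\in p\Z_p$ be the differences between $v_k,w_k$ and these lifts. By the implicit function theorem, the first component of \eqref{back} expresses $s_{k+1}$ as an integral power series in $s_k$ and $\nu_{k+1}$. Its reduction does not involve $\nu_{k+1}$. The claim follows from Lemma~\ref{contract}.

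Otherwise $\bar\Gamma_1'(\bar v_k)=0$ for infinitely many $k$. Take two sequences with these residues, and let $\delta_k\le1/p$ be the distance between their $k$-th terms in the maximum norm. Always $\delta_k\le\delta_{k+1}$. If $\bar\Gamma_1'(\bar v_k)=0$ and $k\ge2$, then $|v_{k-1}-v'_{k-1}|\le\delta_k/p$, and therefore
\[
\delta_{k-2}\le\max\bigl(|v_{k-1}-v'_{k-1}|,\ \delta_{k-1}/p\bigr)\le\delta_k/p .
\]
It follows that all $\delta_k$ vanish. There is at most one sequence, and the claim holds with a constant $f_r$.

Thus $K$ is covered by the $p$ arcs $x\bigl(p(r+s),pf_r(s)\bigr)$. For two points of $K$ we have $|w_0-w_0'|\le|v_0-v_0'|$. This follows from the claim if $v_0\equiv v_0'$, and is trivial otherwise. Now \eqref{shape} gives $|\beta-\beta'|=|v_0-v_0'|/p$ and $|\alpha-\alpha'|\le|v_0-v_0'|/p^2$, which proves (ii).

Finally, suppose that $\alpha=\alpha'$. Extend both sequences by the term $(v_{-1},w_{-1})=\Gamma(v_0,w_0)$. The number $v_{-1}$ depends only on $\alpha$, so the two sequences coincide by the claim.
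\end{proof}

\section{Counting equations D2}\label{sec:count}

\begin{theorem}\label{main}
Let $X\ge2$. Consider the D2 equations with $\disc F\neq0$ whose parameters $\alpha_2,\alpha_1,\alpha_0,\beta$ are integers of absolute value at most $X$, and which have the Lucas property at all primes not dividing some positive integer $N\le X$. These equations fall into $O((\log X)^9)$ equivalence classes.
\end{theorem}

The integer $N$ may depend on the equation, and the implied constant is absolute. Taking $N=6|\disc F|$, which is bounded by a fixed power of $X$, and using Lemma~\ref{criteria}, we obtain the following consequence.

\begin{corollary}
The same bound holds for the equations with $\disc F\neq0$ and integer parameters bounded by $X$ for which both $\phi_0$ and $q$ belong to $\Z[[t]]$.
\end{corollary}

We use two standard estimates \cite[\S\S1.6, 2.9]{BG}. By Siegel's lemma, a system of at most $d/2$ homogeneous linear equations in $d$ unknowns, with integer coefficients bounded by $M\geq1$, has a nonzero integer solution bounded by $dM$. By Gelfond's inequality, if an integer polynomial of degree $n$ in three variables has coefficients bounded by $M$, then its factors have coefficients bounded by $e^{O(n)}M$.

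We also use a simple averaging argument. Suppose that each element of a finite set carries a nonzero integer of absolute value at most $e^L$, where $L\geq1$. Let $C$ be a large absolute constant. By Chebyshev's estimate, each of these integers is divisible by at most half of the primes in $[CL,2CL]$. Hence some prime in this interval is coprime to the integers carried by at least half of the elements.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $X$ is large. Choose one equation in each class. A substitution over $\Z[1/3]$ brings it to the form $F=z^3+az+b$, with integers $a,b,\beta$ of size $X^{O(1)}$. Give $\beta,a,b$ the weights $1,2,3$. The space of forms of weight $n$ has dimension $d(n)=n^2/12+O(n)$. Such a form defines a curve of degree $n$ in the plane of Section~\ref{sec:curve}, and different classes give different points of that plane.

We first put half of the points on one curve. By the averaging argument we may discard half of them and choose a prime $p\asymp\log X$ that divides none of the numbers $6N\disc F$. After rescaling by $p$-adic units, the remaining points lie on at most $2p^3$ arcs.

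Take any $d=d(n)$ of these points and form the determinant of the values of all monomials of weight $n$. It is an integer of absolute value at most $d!\,X^{O(nd)}$. The rows belonging to one arc are, up to $p$-adic units, the values of one vector of series in $\Z_p[[s]]$ at points of $p\Z_p$. The exterior product of $k$ such rows is divisible by $p^{0+1+\dots+(k-1)}$. By the Cauchy--Schwarz inequality, the valuation of the determinant is at least
\[
\frac{d^2}{4p^3}-\frac d2 .
\]
Take $n=\lceil C'p^3\log X\rceil$ with a large constant $C'$, so that $n=O((\log X)^4)$. Comparing the two estimates, we see that all these determinants vanish. Hence some nonzero form of weight $n$ vanishes at all our points. This is also true if there are fewer than $d$ points.

The multiples of this form fill a subspace of dimension $d(3n)>d(4n)/2$ in weight $4n$. So our points impose fewer than $d(4n)/2$ independent conditions in that weight. By Siegel's lemma they are zeros of a nonzero integer form of weight $4n$ with coefficients $X^{O(n)}$. Let $R_i$ be its primitive irreducible factors, of weights $n_i>0$. Then $\sum n_i\le4n$, and the coefficients of $R_i$ are $X^{O(n)}$. Assign each point to one factor that vanishes at it.

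If $R_i$ involves $\beta$, then it has at most $n_i^2$ common zeros with $\partial R_i/\partial\beta$ in the plane. We discard these $O(n^2)$ points. To each remaining point we attach the nonzero integer
\[
6N\cdot\disc F\cdot\frac{\partial R_i}{\partial\beta}(\beta,a,b),
\]
omitting the last factor if $R_i$ does not involve $\beta$. Its size is $X^{O(n)}$. Discarding half of the points once more, we find a prime $\ell\asymp n\log X$ with $\ell>16n+3$ that divides none of these integers. We normalize the equations at $\ell$ and show that each $R_i$ carries at most $9n_i\ell$ of them.

If $R_i$ does not involve $\beta$ and carries a point, then it is proportional to $a$, to $b$, or to a linear combination of $a^3$ and $b^2$. All its points have the same $j$-invariant, and Corollary~\ref{rigid} applies.

Suppose that $R_i$ involves $\beta$, and let $\Delta$ now refer to the prime $\ell$. Since $n_i<(\ell-3)/4$, Lemma~\ref{components} shows that the curves $\bar R_i=0$ and $\bar\Delta=0$ have no common component. Their intersection numbers add up to $n_i\ell$. We claim that the number of our points on $R_i$ in a residue disc is at most the intersection number at the corresponding point of the plane.

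In an ordinary disc, our points give zeros of the series $R_i(\xi(s))\in\Z_\ell[[s]]$. By Theorem~\ref{local}(i), the order of vanishing of its reduction is the intersection number. The claim follows from the Weierstrass preparation theorem.

In a non-ordinary disc there is at most one point. Indeed, two distinct points would satisfy $|\alpha-\alpha'|_\ell<|\beta-\beta'|_\ell<1$ by Theorem~\ref{local}(ii). As $\partial R_i/\partial\beta$ is a unit on the disc, the values of $R_i$ at these points would differ by a unit multiple of $\beta-\beta'$. They could not both vanish.

A point of the plane corresponds to at most nine discs, since at most three representative cubics have its $j$-invariant and each is fixed by at most three rescalings. So $R_i$ carries at most $9n_i\ell$ points. Altogether the number of classes is
\[
O(n^2+n\ell)=O(n^2\log X)=O((\log X)^9).\qedhere
\]
\end{proof}

Beyond integrality, the Lucas property was used only to keep the sequence \eqref{orbit} inside one residue disc. Without it, our argument does not prevent the sequence from moving among the roots of $\bar\Delta$ in $\F_p$. We do not know how to obtain the same bound in that generality.

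\section{An application to D3's}

Ap\'ery's numbers for $\zeta(3)$ satisfy the recursion
\begin{equation}\label{AZ}
(n+1)^3v_{n+1}=(2n+1)(an^2+an+b)v_n-cn^3v_{n-1},\qquad v_0=1,
\end{equation}
with $(a,b,c)=(17,5,1)$. In the notation of \cite[\S5]{GV}, the series $V(t)=\sum v_nt^n$ solves a D3 equation with $\alpha_1=\alpha_0=\beta_0=0$. Almkvist and Zudilin found six sporadic integral solutions of \eqref{AZ}, and all six satisfy the Lucas congruences \cite{MS}.

\begin{corollary}
Up to the rescalings $(\kappa a,\kappa b,\kappa^2c)$ with $\kappa\in\C^\times$, there are $O((\log X)^9)$ integer triples bounded by $X$ with $c(a^2-c)\ne0$ for which the sequence $v_n$ is integral and satisfies the Lucas congruences at all primes.
\end{corollary}

\begin{proof}
Put $A=a$, $B=(a^2-c)/4$ and $\lambda=(a-b)/2$. After rescaling by 2 these are integers, and $B(A^2-4B)=Bc\ne0$. Almkvist, van Straten and Zudilin \cite{ASZ} proved that the solution of \eqref{zag} satisfies
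\[
\phi_0(t)^2=\frac1{P}\,V\Bigl(-\frac tP\Bigr),\qquad P=1-At+Bt^2 .
\]
Let $p\nmid6Bc$. The identity shows that $\phi_0\in\Z_p[[t]]$. Modulo $p$ the series $V^{1-p}$ is a polynomial of degree less than $p$, so $\phi_0^{2-2p}$ is a polynomial of degree at most $2p-2$. Put $\phi_*=\sum u_{pn}t^n$. By \eqref{digits},
\[
(\phi_*/\phi_0)^{2p}\equiv\phi_0^{2-2p}/h^2\pmod p .
\]
Since $F(0)=0$, Lemma~\ref{simple} shows that $\bar h$ has degree $p-1$ and simple roots. The right-hand side is therefore a rational function whose poles on $\PP^1$ have order at most~2. Its derivative vanishes, so it is constant. Hence $\phi_*\equiv\phi_0$, and the triple $(A,B,\lambda)$ has the Lucas property at $p$. It remains to apply Theorem~\ref{main} with $N=6|Bc|$ and with $X$ replaced by a fixed power of $X$.
\end{proof}

\end{document}
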